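\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\widetilde M}
\newcommand{\pM}{\partial\widetilde M}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\EE}{\mathcal E}
\newcommand{\mm}{\mathbf m}
\newcommand{\GG}{\mathbf G}
\newcommand{\la}{\lambda}
\newcommand{\Id}{\mathrm{Id}}

\title[The linear drift and a Poisson equation]{A short proof of the regularity of the linear drift in negatively curved spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ledrappier and Shu proved that the linear drift of the Brownian motion on the universal cover of a closed manifold is $C^{k-2}$ along $C^k$ curves of negatively curved $C^k$ metrics. We give a short proof, which yields $C^{k-1}$. It rests on solving the Poisson equation of the stable foliation, for a single metric, with an explicit supersolution. We also obtain that the harmonic measure is a real analytic function of the metric.
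\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

Among closed negatively curved manifolds, the locally symmetric ones can be recognized from asymptotic invariants. The model result is that of Besson, Courtois and Gallot (\cite{BCG}): at fixed volume, they minimize the volume entropy $\upsilon$. Such extremal properties lead one to differentiate the invariants with respect to the metric, and hence to ask first how regular they are. For the entropies of the geodesic flow, this was studied by Katok, Knieper, Pollicott and Weiss (\cite{KKPW}) and by Contreras (\cite{Con}). The present paper is about the same question for the Brownian motion.

Let $M=\M/G$ be a closed connected smooth manifold of dimension $m\geq 2$, with universal cover $\M$ and fundamental group $G$. We use the same letter for a metric $g$ on $M$ and for its lift to $\M$. Let $d$ be the distance on $\M$, $\Delta={\rm Div}\nabla$ the Laplacian and $p(t,x,y)$ the heat kernel of $\partial_t-\Delta$. The \emph{linear drift} of Guivarc'h (\cite{Gu}) is the number
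\[
\ell:=\lim_{t\to+\infty}\frac1t\int_{\M} d(x,y)\,p(t,x,y)\ d{\rm Vol}(y),
\]
which does not depend on $x$. It is tied to $\upsilon$ and to the stochastic entropy $h$ by the inequalities $\ell^2\leq h\leq \ell\upsilon$ (\cite{Gu,Ka,L2}), whose equality cases are questions of rigidity (see \cite{LS2}).

For $k\geq3$ or $k=\infty$, let $\Re^k(M)$ be the set of $C^k$ metrics on $M$ with negative sectional curvature. It is open in the space of $C^k$ symmetric $2$-tensors. Given a curve $\la\mapsto g^\la$ in $\Re^k(M)$, write $\ell_\la$ for the linear drift of $g^\la$. We prove the following.

\begin{theo}\label{main}
Let $M$ be a closed connected smooth manifold and let $k\geq 3$. If $\la\in(-1,1)\mapsto g^\la\in\Re^k(M)$ is a $C^k$ curve, then $\la\mapsto\ell_\la$ is of class $C^{k-1}$. If it is a $C^\infty$ curve in $\Re^\infty(M)$, then $\la\mapsto \ell_\la$ is of class $C^\infty$.
\end{theo}

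With $C^{k-2}$ in place of $C^{k-1}$, this is the main theorem of Ledrappier and Shu (\cite[Theorem 1.1]{LS2}). They had earlier obtained one derivative for conformal changes (\cite{LS1}). Derivative formulas for conformal changes of surfaces were given recently by Butt, Erchenko and Humbert (\cite{BEH}).

We keep the starting point of \cite{LS2}. Let $\pM$ be the geometric boundary. The unit tangent bundle is $SM=(\M\times\pM)/G$, and the images of the sets $\M\times\{\xi\}$ are the leaves of the stable foliation. By a formula of Kaimanovich (\cite{Ka}), $\ell$ is the integral of the Laplacian of the Busemann function against the harmonic measure $\mm$ of this foliation. So one has to differentiate an integrand and a measure.

The measure is the difficult part. In \cite{LS2}, it is seen as a fixed point of the leafwise heat semigroup. This calls for a spectral gap that is uniform in the metric and for estimates on all the $\la$-derivatives of the heat kernel. These estimates are obtained by stochastic calculus on the frame bundle and take up most of that paper.

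We perturb the Laplacian instead of its semigroup. Let $\HH^j_\beta$, $j=0,2$, be the space of functions on $SM$ that are $\beta$-H\"older in $\xi$ with values in the $C^{j,1/2}$ functions of $x$ (see Section \ref{sec-spaces}). The leafwise Laplacian $\Delta_{g'}:\HH^2_\beta\to\HH^0_\beta$ of a metric $g'$ is visibly analytic in $g'$. A Neumann series then gives the next result, which may be compared with the weak $C^{k-2}$ regularity in \cite[Theorem 1.2]{LS2}.

\begin{theo}\label{harm}
Let $g\in\Re^k(M)$, $3\leq k<\infty$, have sectional curvature less than $-a^2$, and let $0<\beta<a$. On a neighborhood of $g$ in $\Re^k(M)$, the harmonic measure $\mm_{g'}$ is a real analytic function of $g'$ with values in the Banach space $(\HH^0_\beta)^*$.
\end{theo}

The only input for the Neumann series is a right inverse of the Laplacian of the one metric $g$.

\begin{theo}\label{poisson}
For $g$ and $\beta$ as in Theorem \ref{harm}, there is a bounded linear operator $K:\HH^0_\beta\to\HH^2_\beta$ such that
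\[
\Delta Kf=f-\int f\ d\mm,\qquad \forall f\in\HH^0_\beta.
\]
\end{theo}

The idea of the proof is that $x\mapsto e^{-\beta(\xi|\eta)_x}$, where $(\xi|\eta)_x$ is the Gromov product, is a strict supersolution for $\Delta$. Therefore the Green operator of $\M$ can be applied to the differences $f(\cdot,\xi)-f(\cdot,\eta)$. This solves the equation up to an error that does not depend on $\xi$, and such an error is just a function on the compact manifold $M$.

H\"older spaces in the boundary variable and the Poisson equation on $SM$ come from Ledrappier's central limit theorem (\cite{L1}). There the equation is solved through a contraction property of the semigroup, of the kind introduced by Le Page for random matrices (\cite{LP}). A more geometric proof of the contraction is due to Kim (\cite{Ki}). Our supersolution is an infinitesimal form of that property, and Theorem \ref{poisson} should be seen as a version of Ledrappier's result in spaces where two derivatives are gained.

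For the integrand, we replace the Busemann function by a smoothing that only involves its values on one orbit of $G$. No regularity of the stable bundle is then needed. These values are differentiated by applying the implicit function theorem to geodesic rays. This is the method used for structural stability in \cite{LMM,KKPW}, in a situation simple enough to be treated directly. The last derivative in Theorem \ref{main} comes from the fact that $\mm$ is a measure; a gain of the same kind for the topological entropy is in \cite{Con}.

For finitely supported random walks on hyperbolic groups, the drift is differentiable (Mathieu, \cite{Ma}) and even analytic (Gou\"ezel, \cite{Go}) in the law of the step, the distance being fixed. Theorem \ref{harm} is in the same spirit. In Theorem \ref{main} the distance moves too, and this is the only source of the loss of a derivative in our argument. We do not discuss the results of \cite{LS2} on the heat kernel and on the stochastic entropy.

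The paper is organized as follows. Section 2 contains the geometric facts we use, the function spaces and a formula for $\ell$. In Section 3, we deduce Theorems \ref{harm} and \ref{main} from Theorem \ref{poisson}, which is proved in Section 4. Apart from classical comparison geometry, Schauder theory and It\^o's formula, the proofs are self-contained.

\section{Preliminaries}

Fix $g\in\Re^k(M)$, $3\leq k<\infty$, and $a>0$ such that the curvature of $g$ is less than $-a^2$. Let $\VV$ be a neighborhood of $g$ in $\Re^k(M)$ in which all metrics have curvature at most $-a^2$ and lengths differ from $g$-lengths by a factor of at most $2$. Objects without an index refer to $g$. The letter $C$ stands for constants that may change from line to line.

Fix a point $o\in\M$ and a $C^\infty$ metric in $\VV$. Throughout, $\exp$ is the exponential map of this auxiliary smooth metric. Each $\exp_x$ is a diffeomorphism, and we use $\exp_o$ to identify $\M$ with $\R^m$. The norms $C^{j,1/2}$ are taken in these coordinates. Fix also $\chi\in C_c^\infty(\M)$ such that the functions $\chi_\sigma:=\chi\circ\sigma^{-1}$, $\sigma\in G$, form a partition of unity.

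\subsection{Busemann functions and Gromov products}
We recall some standard facts (see \cite{HIH}, \cite{Bo} and \cite[Chapter III.H]{BH}). For $\xi\in\pM$, let $X(x,\xi)$ be the unit vector at $x$ pointing to $\xi$. It is continuous in $(x,\xi)$. The \emph{Busemann function}
\[
b_\xi(x):=\lim_{z\to\xi}\big(d(x,z)-d(o,z)\big)
\]
is of class $C^2$ and satisfies
\begin{gather}
\nabla b_\xi=-X(\cdot,\xi),\qquad \Delta b_\xi\geq (m-1)a\geq a,\label{bus}\\
b_{\sigma\xi}(\sigma x)=b_\xi(x)-b_\xi(\sigma^{-1}o),\qquad\forall\sigma\in G.\label{cocycle}
\end{gather}
The \emph{Gromov product} $(y|z)_x:=\frac12\big(d(x,y)+d(x,z)-d(y,z)\big)\geq 0$ extends continuously to $y,z\in\M\cup\pM$, and it is finite unless $y=z\in\pM$. For $\xi\neq\eta$ in $\pM$, the definitions give
\begin{equation}\label{gromov}
(\xi|\eta)_x=(\xi|\eta)_o+\tfrac12\big(b_\xi(x)+b_\eta(x)\big),\qquad 2(y|\xi)_o=d(o,y)-b_\xi(y).
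\end{equation}
In particular, $|(\xi|\eta)_x-(\xi|\eta)_o|\leq d(o,x)$. Since $\M$ is Gromov hyperbolic,
\begin{equation}\label{hyp}
\min\{(y|\xi)_o,(y|\eta)_o\}\leq(\xi|\eta)_o+C,\qquad\forall y\in\M.
\end{equation}
If two rays issued from $x$ make an angle $\vartheta$ and their points at time $r$ are at distance $s$, comparison with curvature $-a^2$ gives $\sinh(as/2)\geq\sinh(ar)\sin(\vartheta/2)$. Letting $r\to\infty$, we get
\begin{equation}\label{angle}
|X(x,\xi)-X(x,\eta)|\leq 2e^{-a(\xi|\eta)_x}.
\end{equation}

All this holds for every $g'\in\VV$. By the Morse lemma (\cite[III.H.1.7]{BH}), a $g'$-geodesic segment and the $g$-geodesic segment with the same ends are within a Hausdorff distance that depends only on $a$. The boundaries of $g$ and $g'$ are identified by declaring equal the ends of rays that stay a bounded distance apart. This identification is a $G$-equivariant homeomorphism. Moreover, $(y|z)_x$ is the distance from $x$ to the segment $[y,z]$, up to an error that depends only on $a$. Hence, with $C$ depending only on $a$,
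\begin{equation}\label{morse}
(\xi|\eta)^{g'}_x\geq\tfrac12(\xi|\eta)_x-C,\qquad\forall g'\in\VV.
\end{equation}

\subsection{H\"older spaces and the harmonic measure}\label{sec-spaces}
A function $f$ on the compact space $SM$ is a $G$-invariant function on $\M\times\pM$. We write $f_\xi:=f(\cdot,\xi)$ and let differential operators act on the variable $x$. Note that neither $SM$ nor its foliation changes when the metric varies in $\VV$.

Put $\rho(\xi,\eta):=e^{-(\xi|\eta)_o}\leq1$. For a Banach space $E$, let $C^\beta(\pM,E)$ be the Banach space of maps $F:\pM\to E$ with finite norm
\[
\sup_\xi\|F(\xi)\|+[F]_\beta,\qquad [F]_\beta:=\sup_{\xi\neq\eta}\frac{\|F(\xi)-F(\eta)\|}{\rho(\xi,\eta)^\beta}.
\]
We omit $E$ when $E=\R$. Fix an open Euclidean ball $B\subset\M$ whose $G$-translates cover $\M$. For $j=0,2$, let $\HH^j_\beta$ be the space of functions $f$ on $SM$ such that $\xi\mapsto f_\xi|_{\overline B}$ belongs to $C^\beta(\pM,C^{j,1/2}(\overline B))$. It is a closed subspace of the latter, and we denote its norm by $\|\cdot\|_j$.

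A larger ball gives an equivalent norm. Indeed, its closure is covered by finitely many translates $\sigma B$, each $\sigma$ is a smooth diffeomorphism, and $\rho(\sigma^{-1}\xi,\sigma^{-1}\eta)\leq e^{d(o,\sigma o)}\rho(\xi,\eta)$.

Let $C^2_{\mathcal W}(SM)\supset\HH^2_\beta$ be the space of functions on $SM$ whose $x$-derivatives of order at most two exist and are continuous in $(x,\xi)$. Following Garnett (\cite{Ga}), a probability measure $\mm$ on $SM$ is \emph{harmonic} if
\begin{equation}\label{def-harm}
\int\Delta u\ d\mm=0,\qquad\forall u\in C^2_{\mathcal W}(SM).
\end{equation}
Such a measure exists: looking at the points where $u$ is extremal, we see that $|c|\leq\|\Delta u+c\|_\infty$ for all $c\in\R$, so $\Delta u+c\mapsto c$ extends to a probability measure by the Hahn--Banach theorem. It is known to be unique, but we only use (\ref{def-harm}).

\subsection{A formula for the linear drift}
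Define the smoothed Busemann function and its Laplacian by
\begin{equation}\label{smooth}
\widehat b_\xi:=\sum_{\sigma\in G}b_\xi(\sigma o)\,\chi_\sigma,\qquad
\mathtt B(\cdot,\xi):=\Delta\widehat b_\xi=\sum_{\sigma\in G}b_\xi(\sigma o)\,\Delta\chi_\sigma.
\end{equation}
The sums are locally finite. Since $\sum\chi_\sigma=1$, the function $\widehat b$ satisfies (\ref{cocycle}) with the same term $b_\xi(\sigma^{-1}o)$ as $b$. So $\widehat b-b$, $|\nabla\widehat b|$ and $\mathtt B$ are continuous functions on $SM$, and hence are bounded. Here is the form of Kaimanovich's formula that we need. It applies to any metric in $\VV$.

\begin{lem}\label{drift}
If $\mathtt B=\Delta u+c$ with $u\in C^2_{\mathcal W}(SM)$ and $c\in\R$, then $\ell=c=\int\mathtt B\ d\mm$.
\end{lem}

\begin{proof}
The second equality follows from (\ref{def-harm}). The function $\phi_\xi:=\widehat b_\xi-u_\xi$ satisfies $\Delta\phi_\xi=c$, and both $|\nabla\phi_\xi|$ and $\phi_\xi-b_\xi$ are bounded. Let $\omega_t$ be the Brownian motion starting from $o$. By It\^o's formula, $\phi_\xi(\omega_t)-\phi_\xi(o)-ct$ is a martingale whose second moment is at most $2t\sup|\nabla\phi_\xi|^2$. So, for each $\xi$,
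\[
\E\big|b_\xi(\omega_t)-ct\big|=O(\sqrt t)\qquad\mbox{as }t\to\infty.
\]
Fix $\xi\neq\eta$. By (\ref{gromov}) and (\ref{hyp}), the function $d(o,\cdot)-\max\{b_\xi,b_\eta\}$ is bounded on $\M$. Therefore $\E|d(o,\omega_t)-ct|=O(\sqrt t)$, and $\ell=c$.
\end{proof}

\section{Regularity of the linear drift}

In this section we take Theorem \ref{poisson} for granted. Let $\la\mapsto g^\la\in\VV$ be a $C^k$ curve with $g^0=g$. An upper index $\la$ marks the objects attached to $g^\la$. The point $o$, the functions $\chi_\sigma$ and the spaces $\HH^j_\beta$ are kept fixed.

\subsection{Regularity of the Busemann function}

\begin{lem}\label{rays}
There is $\varepsilon>0$ such that, for every $y\in\M$, the map sending $\la\in(-\varepsilon,\varepsilon)$ to the function $\xi\mapsto b^\la_\xi(y)$ is $C^{k-1}$ into $C^0(\pM)$.
\end{lem}

\begin{proof}
For a $g$-unit vector $v\in S\M$, let $\gamma_v:[0,\infty)\to\M$ be the $g$-geodesic ray with initial velocity $v$, and let $D$ be the $g$-covariant derivative along it. Let $\EE^0$ be the Banach space of uniformly bounded families $Y=(Y_v)_{v\in S\M}$, where $Y_v$ is a continuous vector field along $\gamma_v$, with the supremum norm. No regularity in $v$ is required. Let $\EE^2$ be the Banach space of those $Y$ for which $Y,DY,D^2Y\in\EE^0$ and $Y_v(0)=0$ for all $v$.

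We look for the $g^\la$-ray asymptotic to $\gamma_v$ in the form $c_v(t)=\exp_{\gamma_v(t)}Y_v(t)$. Dropping the index $v$, define for $Y\in\EE^2$
\[
\Psi(\la,Y):=\big(d_Y\exp_{\gamma}\big)^{-1}\Big(\nabla^\la_{\dot c}\,\dot c-a^2\langle Y,\dot\gamma\rangle\,\dot c\Big).
\]
The term $a^2\langle Y,\dot\gamma\rangle\dot c$ only affects the parametrization of the solutions. Its role is to make the linearized equation invertible in the direction of $\dot\gamma$.

The map $\Psi$ is $C^{k-1}$ from a neighborhood of $(0,0)$ in $\R\times\EE^2$ to $\EE^0$. Indeed, its value at $(v,t)$ has the form
\[
\psi\big(\dot\gamma_v(t);\ \la,\ Y_v(t),\ DY_v(t),\ D^2Y_v(t)\big)
\]
for a $G$-equivariant map $\psi$. In coordinates, $c$, $\dot c$ and $\ddot c$ are smooth functions of $(Y,DY,D^2Y)$, and all their derivatives in these variables are continuous in $\dot\gamma$ as well, because $\exp$ is smooth and $g$ is $C^2$. The Christoffel symbols of $g^\la$ are $C^{k-1}$ in $(\la,x)$. So the derivatives of $\psi$ of order at most $k-1$ in its last four arguments exist and are jointly continuous. As $SM$ is compact, they are bounded and uniformly continuous when these four arguments are bounded and $\la$ is small. The claim follows from Taylor's formula.

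We have $\Psi(0,0)=0$. The linearization of the geodesic equation is the Jacobi operator, so
\[
\partial_Y\Psi(0,0)\,Y=D^2Y-AY,\qquad AY:=-R(Y,\dot\gamma)\dot\gamma+a^2\langle Y,\dot\gamma\rangle\dot\gamma.
\]
Let $-\kappa^2$ be a lower bound for the curvature of $g$. Then $A$ is symmetric, with eigenvalues in $[a^2,\kappa^2]$. The operator $L:=D^2-\kappa^2$ is an isomorphism from $\EE^2$ to $\EE^0$, whose inverse is given in a parallel frame by
\[
L^{-1}F(t)=-\frac1{2\kappa}\int_0^\infty\big(e^{-\kappa|t-s|}-e^{-\kappa(t+s)}\big)F(s)\ ds.
\]
In particular, $\|L^{-1}F\|_\infty\leq\kappa^{-2}\|F\|_\infty$. Thus $(\kappa^2-A)L^{-1}$ has norm at most $1-a^2/\kappa^2<1$ on $\EE^0$, and $D^2-A=\big(\Id+(\kappa^2-A)L^{-1}\big)L$ is an isomorphism.

The implicit function theorem gives a $C^{k-1}$ curve $\la\in(-\varepsilon,\varepsilon)\mapsto Y^\la\in\EE^2$ with $Y^0=0$ and $\Psi(\la,Y^\la)=0$. We may assume $\|DY^\la\|_\infty\leq1/2$. Let $v=X(x,\xi)$. The corresponding curve $c_v$ starts from $x$ with velocity
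\[
W^\la(x,\xi):=v+DY_v^\la(0)\neq0,
\]
and its $g^\la$-acceleration is a multiple of its velocity. So it is a reparametrized $g^\la$-geodesic. Since it stays at a bounded distance from $\gamma_v$, it is the $g^\la$-ray from $x$ to $\xi$. By (\ref{bus}),
\[
db^\la_\xi=-\frac{g^\la(W^\la,\cdot)}{|W^\la|_{g^\la}}.
\]
Hence $\la\mapsto db^\la$ is $C^{k-1}$ for the supremum norm over $\M\times\pM$. Its values are continuous in $(x,\xi)$. We conclude by integrating $db_\xi^\la$ along a fixed path from $o$ to $y$.
\end{proof}

H\"older regularity in $\xi$ of the $\la$-derivatives now follows by interpolation. From here to the end of Section \ref{sec-diff}, except in Section \ref{sec-harm}, we fix $\beta$ with
\[
0<\beta<\theta:=\frac{a}{2(k-1)}.
\]

\begin{lem}\label{interp}
The map of Lemma \ref{rays} is $C^{k-2}$ into $C^\beta(\pM)$.
\end{lem}

\begin{proof}
Fix $y$ and a compact interval $I\subset(-\varepsilon,\varepsilon)$. The constants below may depend on them, but not on $\la,\xi,\eta$. Let $q(\la):=b^\la_\xi(y)-b^\la_\eta(y)$. By (\ref{bus}) and (\ref{angle}) for $g^\la$, and by (\ref{morse}), we have $|db^\la_\xi-db_\eta^\la|\leq C\rho(\xi,\eta)^{a/2}$ along a fixed path from $o$ to $y$. Together with Lemma \ref{rays}, this gives
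\[
\|q\|_{C^0(I)}\leq C\rho(\xi,\eta)^{a/2},\qquad\|q\|_{C^{k-1}(I)}\leq C.
\]
By the Landau--Kolmogorov inequality on $I$, for $0\leq j\leq k-2$,
\[
\|q^{(j)}\|_{C^0(I)}\leq C\,\|q\|_{C^0(I)}^{1-\frac j{k-1}}\,\|q\|_{C^{k-1}(I)}^{\frac j{k-1}}\leq C\rho(\xi,\eta)^\theta.
\]
So the functions $F_j(\la):\xi\mapsto\partial_\la^jb^\la_\xi(y)$, $j\leq k-2$, are bounded in $C^\theta(\pM)$ for $\la\in I$. They are continuous in $\la$ for the supremum norm. Since $[F]_\beta\leq[F]_\theta^{\beta/\theta}(2\|F\|_\infty)^{1-\beta/\theta}$ for any function $F$, they are continuous in $\la$ for the $C^\beta$ norm too. The identities $F_j(\mu)-F_j(\la)=\int_\la^\mu F_{j+1}$, $j<k-2$, therefore hold in $C^\beta(\pM)$, which proves the lemma.
\end{proof}

\begin{prop}\label{integrand}
The map $\la\in(-\varepsilon,\varepsilon)\mapsto\mathtt B^\la$ is $C^{k-2}$ into $\HH^0_\beta$ and $C^{k-1}$ into $C^0(SM)$.
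\end{prop}

\begin{proof}
By (\ref{smooth}), on $\overline B\times\pM$ the function $\mathtt B^\la$ is a finite sum of products $b^\la_\xi(\sigma o)\,\Delta^\la\chi_\sigma(x)$. The second factor is $C^k$ in $\la$ with values in $C^{0,1/2}(\overline B)$, because it involves only $g^\la$ and its first derivatives in $x$. Lemmas \ref{rays} and \ref{interp} apply to the first factor.
\end{proof}

\subsection{Regularity of the harmonic measure}\label{sec-harm}

\begin{proof}[Proof of Theorem \ref{harm}]
Let $0<\beta<a$. In coordinates,
\[
\Delta_{g'}=\sum_{i,j}(g')^{ij}\Big(\partial_i\partial_j-\sum_l\Gamma_{ij}^l(g')\,\partial_l\Big).
\]
The coefficients do not depend on $\xi$. They are rational expressions in $g'$ and its first derivatives, hence real analytic functions of $g'\in\VV$ with values in the Banach algebra $C^{0,1/2}(\overline B)$. So $g'\mapsto\Delta_{g'}$ is real analytic into the bounded operators from $\HH^2_\beta$ to $\HH^0_\beta$. Let $K$ be given by Theorem \ref{poisson}. For $g'$ close to $g$, the operator
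\[
T_{g'}:=\Id+(\Delta_{g'}-\Delta)K
\]
is invertible on $\HH^0_\beta$, and $T_{g'}^{-1}$ is real analytic in $g'$. By Theorem \ref{poisson}, $T_{g'}f=\Delta_{g'}Kf+\mm(f)$. Replacing $f$ by $T_{g'}^{-1}f$, we obtain
\begin{equation}\label{perturbed}
f=\Delta_{g'}\big(KT_{g'}^{-1}f\big)+\mm\big(T_{g'}^{-1}f\big),\qquad\forall f\in\HH^0_\beta.
\end{equation}
Integrate this against $\mm_{g'}$. By (\ref{def-harm}),
\begin{equation}\label{formula-m}
\mm_{g'}=\mm\circ T_{g'}^{-1}\quad\mbox{on }\HH^0_\beta,
\end{equation}
and the right hand side is real analytic in $g'$.
\end{proof}

\subsection{Differentials of the linear drift}\label{sec-diff}

\begin{proof}[Proof of Theorem \ref{main}]
A $C^\infty$ curve in $\Re^\infty(M)$ is a $C^k$ curve in $\Re^k(M)$ for every $k$, so it is enough to treat finite $k$. The statement is local and any parameter can be taken as the origin. So we work near $\la=0$, with $g=g^0$.

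By Proposition \ref{integrand}, $\mathtt B^\la\in\HH^0_\beta$. Applying (\ref{perturbed}) to $f=\mathtt B^\la$ and $g'=g^\la$, we see that $g^\la$ satisfies the hypothesis of Lemma \ref{drift}. Hence
\begin{equation}\label{ell}
\ell_\la=\mm^\la(\mathtt B^\la).
\end{equation}
Here $\la\mapsto\mm^\la$ is $C^k$ into $(\HH^0_\beta)^*$ by Theorem \ref{harm}, and $\la\mapsto\mathtt B^\la$ is $C^{k-2}$ into $\HH^0_\beta$. Therefore $\la\mapsto\ell_\la$ is $C^{k-2}$, which is the theorem of \cite{LS2}.

It remains to gain one derivative. By Leibniz's rule,
\[
\partial_\la^{k-2}\ell_\la=\sum_{j=0}^{k-2}\binom{k-2}{j}\big(\partial_\la^j\mm^\la\big)\big(\partial_\la^{k-2-j}\mathtt B^\la\big).
\]
The terms with $j\geq1$ are $C^1$. The term $j=0$ is $\mm^\la(f^\la)$, where $f^\la:=\partial_\la^{k-2}\mathtt B^\la$ is continuous into $\HH^0_\beta$ and $C^1$ into $C^0(SM)$. Since $\mm^\la$ is a probability measure, as $\mu\to\la$,
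\[
\frac{\mm^\mu(f^\mu)-\mm^\la(f^\la)}{\mu-\la}
=\frac{\mm^\mu-\mm^\la}{\mu-\la}(f^\mu)+\mm^\la\Big(\frac{f^\mu-f^\la}{\mu-\la}\Big)
\longrightarrow(\partial_\la\mm^\la)(f^\la)+\mm^\la(\partial_\la f^\la).
\]
The first term of the limit is continuous in $\la$. For the second, note that $\mu\mapsto\mm^\mu(f)$ is continuous for $f\in\HH^0_\beta$. As the $\mm^\mu$ are probability measures, the same is true for $f$ in the closure of $\HH^0_\beta$ in $C^0(SM)$. This closure contains $\partial_\la f^\la$, which is a uniform limit of difference quotients. Since $\la\mapsto\partial_\la f^\la$ is continuous for the supremum norm, the second term is continuous as well. Thus $\la\mapsto\ell_\la$ is $C^{k-1}$.
\end{proof}

\begin{remark}
Differentiating (\ref{ell}) with the help of (\ref{formula-m}) gives
\[
\partial_\la\ell_\la\big|_{\la=0}=\int\Big(\partial_\la\mathtt B^\la-(\partial_\la\Delta^\la)K\mathtt B\Big)\Big|_{\la=0}\ d\mm.
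\]
\end{remark}

\section{The Poisson equation for the stable foliation}

In this section we prove Theorem \ref{poisson}. Only the metric $g$ appears, and $0<\beta<a$. We use three classical facts about the Laplacian (see \cite[Chapter 6]{GT}).
\begin{itemize}
\item[i)] On a Euclidean ball, the Dirichlet problem with a $C^{0,1/2}$ right hand side and zero boundary values has a unique $C^{2,1/2}$ solution.
\item[ii)] For balls $B_1\Subset B_2$, we have the interior Schauder estimate
\begin{equation}\label{schauder}
\|u\|_{C^{2,1/2}(\overline B_1)}\leq C\big(\|u\|_{C^0(\overline B_2)}+\|\Delta u\|_{C^{0,1/2}(\overline B_2)}\big).
\end{equation}
\item[iii)] On the closed manifold $M$, $\Delta$ is an isomorphism between the subspaces of functions of mean zero in $C^{2,1/2}(M)$ and in $C^{0,1/2}(M)$.
\end{itemize}

\subsection{A supersolution}
For $\xi\neq\eta$ in $\pM$, put
\[
w_{\xi\eta}(x):=e^{-\beta(\xi|\eta)_x},\qquad\delta:=\beta(a-\beta)>0.
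\]
Let $\GG(x,y):=\int_0^\infty p(t,x,y)\,dt$ be the Green function of $\M$, which is $G$-invariant, and write $\GG\varphi(x):=\int\GG(x,y)\varphi(y)\,d{\rm Vol}(y)$.

\begin{lem}\label{barrier}
We have $\Delta w_{\xi\eta}\leq-\delta w_{\xi\eta}$. If $\varphi$ is locally $C^{0,1/2}$ on $\M$ and $|\varphi|\leq w_{\xi\eta}$, then the integral $\GG\varphi$ converges absolutely, it is locally $C^{2,1/2}$, and
\[
-\Delta\GG\varphi=\varphi,\qquad|\GG\varphi|\leq\delta^{-1}w_{\xi\eta}.
\]
\end{lem}

\begin{proof}
Write $w=w_{\xi\eta}=e^{-\beta P}$ with $P(x)=(\xi|\eta)_x$. By (\ref{gromov}) and (\ref{bus}), $|\nabla P|\leq1$ and $\Delta P\geq a$. Hence
\[
\Delta w=\big(\beta^2|\nabla P|^2-\beta\Delta P\big)w\leq-\delta w.
\]
Let $\GG_n$ be the Green operator of the Euclidean ball of center $o$ and radius $n$, with Dirichlet boundary condition. Its kernel increases to $\GG(x,y)$ as $n\to\infty$. The function $\delta^{-1}w-\GG_nw$ is superharmonic in that ball and nonnegative on its boundary, so $\GG_nw\leq\delta^{-1}w$. By monotone convergence, $\GG w\leq\delta^{-1}w$. By dominated convergence, $\GG_n\varphi\to\GG\varphi$ pointwise, and all these functions are bounded in absolute value by $\delta^{-1}w$. By (\ref{schauder}), the $\GG_n\varphi$ are locally bounded in $C^{2,1/2}$. So the equation $-\Delta\GG_n\varphi=\varphi$ passes to the limit.
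\end{proof}

\subsection{Construction of the solution}

\begin{proof}[Proof of Theorem \ref{poisson}]
Let $f\in\HH^0_\beta$. The constants below do not depend on $f$, $\xi$, $\eta$.

\emph{Step 1: the differences.} On any fixed ball, $w_{\xi\eta}$ is comparable to $\rho(\xi,\eta)^\beta$. So
\[
|f_\xi(x)-f_\eta(x)|\leq C\|f\|_0\,w_{\xi\eta}(x)
\]
for $x\in B$. Both sides are invariant under the diagonal action of $G$ on $(x,\xi,\eta)$, so this holds for all $x\in\M$. By Lemma \ref{barrier}, we may define
\[
U_{\xi,\eta}:=-\GG(f_\xi-f_\eta),
\]
with $U_{\xi,\xi}=0$. It satisfies $\Delta U_{\xi,\eta}=f_\xi-f_\eta$ and $|U_{\xi,\eta}|\leq C\|f\|_0\,w_{\xi\eta}$. Applying (\ref{schauder}) to $B$ and a larger ball, we get
\begin{equation}\label{U-est}
\|U_{\xi,\eta}\|_{C^{2,1/2}(\overline B)}\leq C\|f\|_0\,\rho(\xi,\eta)^\beta.
\end{equation}
By the linearity and the invariance of $\GG$,
\begin{equation}\label{U-alg}
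U_{\xi,\zeta}-U_{\eta,\zeta}=U_{\xi,\eta},\qquad U_{\sigma\xi,\sigma\eta}\circ\sigma=U_{\xi,\eta},\qquad\forall\zeta\in\pM,\ \sigma\in G.
\end{equation}

\emph{Step 2: a function on $SM$ with these differences.} Fix $\zeta\in\pM$ and put
\[
u_\xi:=\sum_{\sigma\in G}\chi_\sigma\,U_{\xi,\sigma\zeta}.
\]
By (\ref{U-alg}), $u$ is $G$-invariant and $u_\xi-u_\eta=U_{\xi,\eta}$. Only finitely many $\chi_\sigma$ are nonzero on $\overline B$, and $\rho\leq1$. So (\ref{U-est}) shows that $u\in\HH^2_\beta$ and $\|u\|_2\leq C\|f\|_0$.

\emph{Step 3: the remainder.} Since $\Delta(u_\xi-u_\eta)=f_\xi-f_\eta$, the function $r:=f-\Delta u$ does not depend on $\xi$. Being $G$-invariant, it is a function on $M$, and $\|r\|_{C^{0,1/2}(M)}\leq C\|f\|_0$. Let $\overline r$ be its mean. By iii), there is a unique $v\in C^{2,1/2}(M)$ of mean zero with $\Delta v=r-\overline r$, and $\|v\|_{C^{2,1/2}(M)}\leq C\|f\|_0$.

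Set $Kf:=u+v$. Each step is linear in $f$, so $K$ is a bounded linear operator from $\HH^0_\beta$ to $\HH^2_\beta$, and $\Delta Kf=f-\overline r$. Integrating against $\mm$ and using (\ref{def-harm}), we find $\overline r=\int f\,d\mm$.
\end{proof}

\end{document}
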